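\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\MM}{\mathfrak M}
\newcommand{\bc}{\mathbf c}
\newcommand{\bh}{\mathbf h}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\begin{document}

\title[Prime points on hypersurfaces]{A short proof of the asymptotic formula for prime points on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an integral form of degree $d\ge2$ whose singular locus has codimension greater than $6d^24^d$. We give a short proof of the asymptotic formula for the number of prime solutions of $F=0$. This contains a theorem of Yamagishi, under a weaker hypothesis. The proof rests on one pointwise Weyl inequality for forms in prime variables. The only input on the distribution of primes is the Siegel--Walfisz theorem. We need no mean value estimate, no geometry of numbers and no partition of the variables.
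\end{abstract}

\maketitle

\section{Introduction}

Let $F\in\ZZ[x_1,\dots,x_n]$ be a form of degree $d\ge2$, and put
\[
V^*=\{\bx\in\CC^n:\nabla F(\bx)=\mathbf 0\},\qquad K=n-\dim V^*.
\]
A \emph{weight} is a function $\RR\to\RR$ of bounded variation that vanishes outside a compact subinterval of $(0,1)$. Fix weights $w_1,\dots,w_n$, write $W(\by)=\prod_i w_i(y_i)$, and for $X\ge3$ let
\[
N(X)=\sum_{\bx\in\mathbb N^n,\ F(\bx)=0}W(\bx/X)\,\Lambda(x_1)\cdots\Lambda(x_n).
\]

\begin{theorem}\label{main}
Suppose that $K>6d^24^d$.

\textup{(a)} There is a constant $\mathfrak C$, depending only on $F$ and the weights, such that for every $A>0$
\[
N(X)=\mathfrak C X^{n-d}+O\bigl(X^{n-d}(\log X)^{-A}\bigr).
\]

\textup{(b)} Suppose also that $F$ has a non-singular zero in $(\ZZ_p^\times)^n$ for every prime $p$, and let $\bx_0\in(0,1)^n$ be a non-singular real zero. Let $\delta>0$ be sufficiently small in terms of $F$ and $\bx_0$. Let $\omega:\RR\to[0,\infty)$ be smooth with support $[-\delta,\delta]$, and take $w_i(y)=\omega(y-x_{0,i})$. Then $\mathfrak C>0$.
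\end{theorem}

Yamagishi \cite[Theorem 1.1]{Y3} proved the same conclusion for the weights in (b), assuming
\[
K>d^2(2d-1)4^d\Bigl(33+\frac{37}{2d-1}\Bigr)+\frac{3(32d)(33d)(6d+1)}{d-1}2^{d-1}+(12d+1)\bigl(4(d-1)2^d+1\bigr).
\]
The right side exceeds $99d^24^d$, so Theorem \ref{main} contains that theorem in full.

\subsection*{Previous results and proofs}
Birch \cite{Bi} counted integer solutions when $K>(d-1)2^d$. Cook and Magyar \cite{CM} first treated prime solutions for general $F$, with a tower-type bound on $K$. Three approaches with exponential bounds followed.

Yamagishi \cite{Y2,Y3} splits into cases according to the structure of $F$. He sorts the variables by the shape of their factorisations, and proves separate Type I and Type II estimates using the geometry of numbers. His major arcs have denominators up to a power of $X$. They require zero-density estimates, a treatment of exceptional zeros, and a uniform bound for oscillatory integrals.

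Liu and Zhao \cite{LZ} gave the simplest earlier proof known to us. Their theorem, which also covers systems, asks for $n\ge16d^24^d$ in the case of one non-singular form. As recorded in \cite[\S1]{DY}, their method applies whenever
\[
K\ge12d(d-1)4^d+7(d-1)2^d+4d+8 .
\]
They rework Birch's lemmas, which rest on the geometry of numbers, and derive from them an iterated mean value estimate \cite[\S\S3--5]{LZ}. They combine this with separate bounds for exponential sums over primes and with a geometric argument that partitions the variables into three suitable blocks \cite[\S\S6--8]{LZ}.

Diao and Yamagishi \cite{DY} recently reached $n\ge24d^42^d$ for non-singular $F$ with $d\ge4$. They use the mean value estimate of \cite{LZ}, the major arcs of \cite{Y3}, and the sharp form of Vinogradov's mean value theorem. Their result is stronger than ours for non-singular forms of large degree. For $d=2$ far fewer variables suffice; see Zhao \cite{Z} and Green \cite{G}.

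\subsection*{What is new}
The bound $6d^24^d$ is smaller than that of Liu and Zhao for every $d\ge2$, but our main contribution is the proof. Write $L=\log X$ and $e(x)=e^{2\pi ix}$, and let $\|x\|$ be the distance from $x$ to $\ZZ$. Put
\begin{gather*}
S(\alpha)=\sum_{\bx\in\mathbb N^n}W(\bx/X)\,\Lambda(x_1)\cdots\Lambda(x_n)\,e(\alpha F(\bx)),\\
\MM(P)=\bigl\{\alpha\in\RR/\ZZ:\ \|\alpha-r/q\|\le(P/X)^d\text{ for some integers $r$ and }1\le q\le P\bigr\}.
\end{gather*}

\begin{theorem}\label{weyl}
Let $\kappa=K/(3d4^d)$. If $1\le P\le X^{1/2}$ and $\alpha\notin\MM(P)$, then
\[
S(\alpha)\ll X^nL^{3n}P^{-\kappa}.
\]
\end{theorem}

This one inequality handles everything outside the Siegel--Walfisz range. It also gives the convergence of the singular series and the singular integral.

The idea is as follows. Vaughan's identity writes each $x_i$ as $u_iv_i$. The difficulty is that the sizes of the factors, and the type of the sum, vary with $i$. In a Type II variable we replace $u_iv_i$ by $(u_i+D_1s_i)(v_i+D_2t_i)$. The steps $D_1,D_2$ are adapted to the sizes of $u_i,v_i$, but \emph{their product $M$ is the same for all $i$}. In a Type I variable we replace $v_i$ by $v_i+Ms_it_i$. In all cases the leading part of the phase becomes
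\[
\alpha M^dF(c_1s_1t_1,\dots,c_ns_nt_n)
\]
with small positive integers $c_i$. We are still free to choose $M$, and we choose it so that $\alpha M^d$ is far from all fractions with small denominator. The Cauchy--Schwarz inequality then finishes the proof.

Several ingredients are known. Shifting by a product $st$ is Vinogradov's device \cite[\S8.5]{IK}. Lemma \ref{cs} is the standard iterated Cauchy--Schwarz inequality, as in \cite{BNS}. Differencing a bihomogeneous form in both sets of variables follows Schindler \cite{S}. The dimension bound in Lemma \ref{zeros} combines Birch's diagonal argument \cite{Bi} with an estimate of Yamagishi \cite[Theorem 5.1]{Y1}. We prove all that we use of these.

\subsection*{Results quoted}
Apart from basic tools such as Hensel's lemma and Fourier inversion, we quote only four textbook facts. The first is the Siegel--Walfisz theorem \cite[Corollary 5.29]{IK}: for fixed $A,B>0$, uniformly for $q\le L^B$, $h\in\ZZ$ and $0\le y\le X$,
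\begin{equation}\label{sw}
\sum_{x\le y,\ x\equiv h\ (\mathrm{mod}\ q)}\Lambda(x)=\frac{1_{(h,q)=1}}{\phi(q)}\,y+O(XL^{-A}).
\end{equation}
The others concern complex affine algebraic sets $Y,Y'$. See \cite[Proposition I.7.1, Exercise II.3.22]{H} and \cite[Chapter 9, \S3]{CLO}.
\begin{itemize}
\item[(D1)] If $Y$ is defined by forms of positive degree, then imposing one more such equation lowers its dimension by at most $1$.
\item[(D2)] If all fibres of a morphism $Y\to Y'$ have dimension at most $k$, then $\dim Y\le\dim Y'+k$.
\item[(D3)] For $k\ge1$, the polynomials of degree at most $k$ restrict to a space of functions on $Y$ of dimension $O_Y(k^{\dim Y})$.
\end{itemize}

\subsection*{Conventions}
Implied constants depend only on $F$, the weights, and the exponents $A,B$ where these occur. Vectors are multiplied coordinatewise, so $\bs\bt=(s_1t_1,\dots,s_nt_n)$. The powers of two are $1,2,4,\dots$. All random variables take finitely many values, so $\EE$ is a finite weighted average.

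\section{A bilinear substitution for one prime variable}

\begin{lemma}\label{sub}
Let $w$ be a weight and let $X$ be large in terms of $w$. Let $1\le R\le X^{1/4}$ and $1\le P\le X^{1/2}$, and let $M\le X/(R^2P)$ be a power of two. Let $s,t$ be random integers with $|s|\le dR$ and $|t|\le(d+n)P$. Then for every bounded $f:\ZZ\to\CC$,
\[
\sum_{x\ge1}w(x/X)\Lambda(x)f(x)\ll XL^3\sup\bigl|\EE\,a(s)b(t)e(\theta y)f(y)\bigr|.
\]
The supremum is over all $\theta\in\RR$, all functions $a,b:\ZZ\to\CC$ bounded by $1$, and all expressions
\begin{equation}\label{shape}
y=cMst+k_1s+k_2t+k_3\qquad(c,k_1,k_2,k_3\in\ZZ,\ 1\le c\le R).
\end{equation}
The implied constant depends only on $w$, $d$ and $n$.
\end{lemma}

\begin{proof}
Call the supremum $\sigma$. We shall remove cutoffs as follows. Suppose that $g:\ZZ\to\CC$ is supported in $[1,X]$ and has total variation $V$. Partial summation gives $\hat g(\theta)=\sum_xg(x)e(-\theta x)\ll V\min(X,\|\theta\|^{-1})$. Hence
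\begin{equation}\label{fourier}
g(x)=\int_0^1\hat g(\theta)e(\theta x)\,d\theta\quad(x\in\ZZ),\qquad\int_0^1|\hat g(\theta)|\,d\theta\ll VL.
\end{equation}

Only $R<x<X$ contribute to our sum. On this range we have Vaughan's identity
\[
\Lambda=\mu_{\le R}*\log\ -\ (\mu_{\le R}*\Lambda_{\le R})*1\ +\ \mu_{>R}*(\Lambda_{>R}*1),
\]
where subscripts restrict the support. It follows by expanding $(\mu-\mu_{\le R})*(\Lambda-\Lambda_{\le R})*1$. Write each of the three terms as a sum over $uv=x$. In the first two, $u\le R^2\le X^{1/2}$. In the third, $u,v>R$; here we separate the part with $u>X^{1/2}$ and interchange $u$ and $v$ in it. We obtain four sums
\[
\sum_{u,v}\xi(u)\zeta(v)\,w(uv/X)f(uv),
\]
with $\xi$ supported in $[1,X^{1/2}]$ and $\zeta$ in $[1,X]$. In each of them, either $\xi$ vanishes on $[1,R]$, or $\zeta$ equals $1$ or $\log$ on $[1,X]$. Since $\Lambda*1=\log$, we also have $\|\xi\|_\infty\|\zeta\|_\infty\le L$.

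\emph{Terms with $u\le R$.} Fix $u$ with $\xi(u)\ne0$. The function $g(v)=\zeta(v)w(uv/X)$ is supported in $[1,X/u]$ and has variation $O(\|\zeta\|_\infty)$. Also $Mst\ll MRP\le X/u$. Shifting $v$ by $Mst$, averaging, and using \eqref{fourier}, we get
\[
\sum_vg(v)f(uv)=\sum_{|v|\ll X/u}\EE\,g(v+Mst)f(uv+uMst)\ll\frac Xu\,\|\zeta\|_\infty L\sigma,
\]
because $y=uv+uMst$ has the shape \eqref{shape} with $c=u$, and $v+Mst=y/u$. Multiplying by $\xi(u)$ and summing over $u\le R$ gives $O(XL^3\sigma)$.

\emph{Terms with $u>R$.} Split these into $O(L)$ ranges $U<u\le2U$, where $U=2^jR\le X^{1/2}$ and $j\ge0$. For one such range, restrict $\xi$ to $(U,2U]$ and $\zeta$ to $[1,X/U]$. Define positive integers
\[
D_1=\min(M,2^j),\qquad D_2=M/D_1.
\]
Then $D_1R\le U$. Also $D_2P\le X/U$, since $D_2P$ equals either $P$ or $MRP/U$. Shifting $u$ by $D_1s$ and $v$ by $D_2t$, we see that the range contributes
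\[
\sum_{|u|\ll U}\ \sum_{|v|\ll X/U}\EE\,\xi(u+D_1s)\,\zeta(v+D_2t)\,w(y/X)f(y),\qquad y=(u+D_1s)(v+D_2t).
\]
This $y$ has the shape \eqref{shape} with $c=1$. By \eqref{fourier} with $g(x)=w(x/X)$, each of the $O(X)$ expectations is $O(L^2\sigma)$. The total over all ranges is again $O(XL^3\sigma)$.
\end{proof}

\section{The Weyl inequality}

We need three short lemmas. The first chooses $M$.

\begin{lemma}\label{dilate}
Let $H,M_0\ge1$ and $\alpha\in\RR$. Suppose that $|\alpha-r/q|>1/(HM_0^d)$ for all integers $r$ and $1\le q\le H$. Then there is a power of two $M\le M_0$ such that
\begin{equation}\label{far}
\|qM^d\alpha\|\ge\frac1{2^{d+1}H}\qquad\text{for all integers }1\le q\le H.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, for each power of two $M\le M_0$ there is a fraction $\rho_M=r_M/q_M$ with $1\le q_M\le H$ and $|M^d\alpha-\rho_M|<1/(2^{d+1}Hq_M)$. If $2M\le M_0$, then
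\[
|2^d\rho_M-\rho_{2M}|<\frac1{2Hq_M}+\frac1{2Hq_{2M}}\le\frac1{q_Mq_{2M}},
\]
which forces $\rho_{2M}=2^d\rho_M$. So $\rho_M=M^d\rho_1$ for every $M$. The largest $M$ exceeds $M_0/2$ and gives $|\alpha-\rho_1|<1/(2^{d+1}HM^d)<1/(HM_0^d)$, a contradiction.
\end{proof}

\begin{lemma}\label{cs}
Let $\bz_1,\dots,\bz_k$ be independent random vectors, and let $\Phi(\bz_1,\dots,\bz_k)$ be a real multilinear form. Let $b_1,\dots,b_k$ be functions of $(\bz_1,\dots,\bz_k)$, bounded by $1$, such that $b_j$ does not depend on $\bz_j$. Then
\[
\bigl|\EE\,e(\Phi)\,b_1\cdots b_k\bigr|^{2^{k-1}}\le\EE_{\bh_1,\dots,\bh_{k-1}}\bigl|\EE_{\bz_k}e(\Phi(\bh_1,\dots,\bh_{k-1},\bz_k))\bigr|,
\]
where $\bh_j=\bz_j-\bz_j'$ and the $\bz_j'$ are independent copies of the $\bz_j$.
\end{lemma}

\begin{proof}
For $k=1$ this holds because $b_1$ is constant. For $k\ge2$, the Cauchy--Schwarz inequality in $\bz_2,\dots,\bz_k$ removes $b_1$ and gives
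\[
\bigl|\EE\,e(\Phi)\,b_1\cdots b_k\bigr|^2\le\EE_{\bz_1,\bz_1'}\Bigl|\EE_{\bz_2,\dots,\bz_k}e(\Phi(\bh_1,\bz_2,\dots,\bz_k))\prod_{j\ge2}b_j(\bz_1,\bz_2,\dots)\overline{b_j(\bz_1',\bz_2,\dots)}\Bigr|.
\]
Raise this to the power $2^{k-2}$, use H\"older's inequality, and apply the case $k-1$ for fixed $\bz_1,\bz_1'$.
\end{proof}

For $\bz_1,\dots,\bz_{2d}\in\CC^n$, let $\Gamma(\bz_1,\dots,\bz_{2d})$ be the coefficient of $\lambda_1\cdots\lambda_{2d}$ in
\[
F\bigl((\lambda_1\bz_1+\dots+\lambda_d\bz_d)(\lambda_{d+1}\bz_{d+1}+\dots+\lambda_{2d}\bz_{2d})\bigr).
\]
This is a multilinear form with integer coefficients. Write
\[
\Gamma=\sum_{i=1}^n\Gamma_i(\bz_1,\dots,\bz_{2d-1})\,z_{2d,i}.
\]
Put $m=(2d-1)n$, and let $Z\subset\CC^m$ be the set of common zeros of $\Gamma_1,\dots,\Gamma_n$.

\begin{lemma}\label{zeros}
Let $Q\ge1$. If $\mathcal A_1,\dots,\mathcal A_m\subset\ZZ$ have at most $Q$ elements each, then $Z$ contains $O(Q^{m-K/2})$ points of $\mathcal A_1\times\dots\times\mathcal A_m$.
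\end{lemma}

\begin{proof}
By Lagrange interpolation, every function on these points is the restriction of a polynomial of degree at most $mQ$. By (D3) there are therefore $O(Q^{\dim Z})$ points. It remains to show that $\dim Z\le m-K/2$.

The set $Y=\{\bx\in\CC^n:x_i\,\partial_iF(\bx)=0\text{ for all }i\}$ is the union, over $J\subset\{1,\dots,n\}$, of the sets
\[
Y_J=\{\bx:\ x_i=0\ (i\in J),\quad\partial_iF(\bx)=0\ (i\notin J)\}.
\]
Clearly $\dim Y_J\le n-|J|$. Imposing the remaining $|J|$ equations $\partial_iF=0$ gives a subset of $V^*$, so $\dim Y_J\le n-K+|J|$ by (D1). Averaging the two bounds gives $\dim Y\le n-K/2$.

Let $\mathbf e_i$ be the $i$th unit vector. The coefficient of $\nu$ in $F(\lambda\bs(\lambda'\bt+\nu\mathbf e_i))$ is $\lambda^d(\lambda')^{d-1}s_i(\partial_iF)(\bs\bt)$. So on the subspace $\Delta$ where $\bz_1=\dots=\bz_d=\bs$ and $\bz_{d+1}=\dots=\bz_{2d-1}=\bt$, we have
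\[
\Gamma_i=d!\,(d-1)!\,s_i\,(\partial_iF)(\bs\bt).
\]
Thus $(\bs,\bt)\mapsto\bs\bt$ maps $Z\cap\Delta$ into $Y$. Each fibre lies in a product of $n$ curves $s_it_i=x_i$, so $\dim(Z\cap\Delta)\le2n-K/2$ by (D2). Since $\Delta$ is defined by $m-2n$ linear forms, (D1) gives $\dim Z\le m-K/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
Let $C\ge1$ be at least the sum of the absolute values of the coefficients of $\Gamma$, and put
\[
R=P^{1/(3d)},\qquad H=CR^{3d-1},\qquad M_0=X/(R^2P)\ge1.
\]
The theorem is trivial for bounded $P$. So we may assume that $P$, and hence $X$, is large, and in particular that $H\le P$. Since $H\ge R^{2d}$, we have $1/(HM_0^d)\le(P/X)^d$. As $\alpha\notin\MM(P)$, Lemma \ref{dilate} provides a power of two $M\le M_0$ satisfying \eqref{far}.

Take random vectors $\bz_1,\dots,\bz_{2d}\in\ZZ^n$ whose $2dn$ coordinates are independent. Each coordinate of $\bz_1,\dots,\bz_{2d-1}$ is uniform on the integers in $[1,R]$. Each coordinate of $\bz_{2d}$ is a sum of $n$ independent variables, each uniform on the integers in $[1,P]$. Summing a geometric series gives
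\begin{equation}\label{decay}
|\EE\,e(\beta z_{2d,i})|\le\min\bigl(1,(P\|\beta\|)^{-n}\bigr)\qquad(\beta\in\RR).
\end{equation}
Put $\bs=\bz_1+\dots+\bz_d$ and $\bt=\bz_{d+1}+\dots+\bz_{2d}$.

Apply Lemma \ref{sub} to $x_1,\dots,x_n$ in turn, using the pair $(s_i,t_i)$ for $x_i$ and the same $M$ each time. At the $i$th step, $f(x_i)$ consists of the averages over the earlier pairs and the sums over the later variables. The $n$ pairs are independent, so we obtain
\begin{equation}\label{reduce}
S(\alpha)\ll X^nL^{3n}\sup|\mathcal T|,\qquad\mathcal T=\EE\,a(\bs)b(\bt)\,e\bigl(\boldsymbol\theta\cdot\by+\alpha F(\by)\bigr).
\end{equation}
Here $|a|,|b|\le1$ and $\boldsymbol\theta\in\RR^n$, and each $y_i$ has the shape \eqref{shape} in $(s_i,t_i)$, with leading term $c_iMs_it_i$ and $1\le c_i\le R$.

The phase in $\mathcal T$ is a polynomial in $\bz_1,\dots,\bz_{2d}$. It equals $\alpha M^dF(\bc\bs\bt)$ plus terms of degree less than $2d$. Hence the monomials that involve all $2d$ vectors add up to
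\[
\Phi=\alpha M^d\,\Gamma(\bc\bz_1,\dots,\bc\bz_d,\bz_{d+1},\dots,\bz_{2d}).
\]
Every other monomial omits some $\bz_j$, and so do $a(\bs)$ and $b(\bt)$. Lemma \ref{cs} and \eqref{decay} therefore give
\[
|\mathcal T|^{2^{2d-1}}\le\EE_{\bh}\prod_{i=1}^n\min\Bigl(1,\bigl(P\|\alpha M^d\Gamma_i(\bh)\|\bigr)^{-n}\Bigr),\qquad\bh=(\bc\bh_1,\dots,\bc\bh_d,\bh_{d+1},\dots,\bh_{2d-1}).
\]

We always have $|\Gamma_i(\bh)|\le C(R^2)^dR^{d-1}=H$. If $\bh\notin Z$, then some $\Gamma_i(\bh)$ is a non-zero integer, and \eqref{far} shows that the product is $\ll(H/P)^n\ll R^{-n}$. On the other hand, each coordinate of $\bh$ takes at most $2R$ values, and each value of $\bh$ has probability at most $\lfloor R\rfloor^{-m}$. By Lemma \ref{zeros}, the probability that $\bh\in Z$ is $O(R^{-K/2})$, uniformly in $\bc$.

Since $K\le n$, we conclude that $|\mathcal T|^{2^{2d-1}}\ll R^{-K/2}$. Thus $\mathcal T\ll R^{-K/4^d}=P^{-\kappa}$, and \eqref{reduce} completes the proof.
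\end{proof}

\section{Proof of Theorem \ref{main}}

The hypothesis says that $\kappa>2d$. As $2d\ge d+2$, we may write $\kappa=d+2+2\eta$ with $\eta>0$. Put
\[
G(r/q)=\frac1{\phi(q)^n}\sum_{\bh\in((\ZZ/q\ZZ)^\times)^n}e\Bigl(\frac{rF(\bh)}q\Bigr),\qquad I(\gamma)=\int_{\RR^n}W(\by)e(\gamma F(\by))\,d\by.
\]
We consider triples $(r,q,\gamma)$ with $1\le r\le q$, $(r,q)=1$ and $\gamma\in\RR$, and call $T=\max(q,|\gamma|^{1/d})$ the \emph{height} of the triple. We sum over $r,q$ and integrate over $\gamma$, so the triples of height at most $P$ have total measure $O(P^{d+2})$. The map $(r,q,\gamma)\mapsto r/q+\gamma X^{-d}$ takes them onto $\MM(P)$, whence
\begin{equation}\label{measure}
\operatorname{meas}\MM(P)\ll P^{d+2}X^{-d}.
\end{equation}
If $P\le L^B$ and $X$ is large in terms of $B$, this map is a bijection, since the fractions $r/q$ are at least $P^{-2}$ apart.

\begin{lemma}\label{major}
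Let $(r,q,\gamma)$ have height $T$.

\textup{(i)} For fixed $A,B>0$, if $T\le L^B$ then $S(r/q+\gamma X^{-d})=X^n\bigl(G(r/q)I(\gamma)+O(L^{-A})\bigr)$.

\textup{(ii)} We have $G(r/q)I(\gamma)\ll T^{-d-2-\eta}$.
\end{lemma}

\begin{proof}
(i) Split the sum into the $q^n$ classes $\bx\equiv\bh\pmod q$, on which $e(rF(\bx)/q)$ is constant. The function $W(\bx/X)e(\gamma F(\bx/X))$ has variation $O(1+|\gamma|)$ in each variable. Use \eqref{sw} and partial summation to replace each sum over $x_i$ in turn by an integral. This gives $X^nG(r/q)I(\gamma)$ with an error $O(q^n(1+|\gamma|)X^nL^{-A'})$ for any fixed $A'$. Take $A'=A+(n+d)B$.

(ii) We may assume that $T$ is large. The claim does not involve $X$, so we are free to choose $X$ by $L^{3n}=T^\eta$. Then $T=L^B$ with $B=3n/\eta$. By the bijection above, $\alpha=r/q+\gamma X^{-d}$ lies outside $\MM(T/2)$. Part (i) with $A=B\kappa$ and Theorem \ref{weyl} give
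\[
G(r/q)I(\gamma)\ll X^{-n}|S(\alpha)|+T^{-\kappa}\ll T^{\eta-\kappa}=T^{-d-2-\eta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(a)}]
By Lemma \ref{major}(ii) and a dyadic decomposition in the height,
\[
\mathfrak C=\sum_{q\ge1}\ \sum_{\substack{1\le r\le q\\(r,q)=1}}\int_\RR G(r/q)I(\gamma)\,d\gamma
\]
converges absolutely, and the triples of height greater than $P$ contribute $O(P^{-\eta})$. Let $P_0=L^B$ with $B=(A+3n)/\eta$, and let $X$ be large. Lemma \ref{major}(i), with a large enough exponent in the error term, gives
\[
\int_{\MM(P_0)}S(\alpha)\,d\alpha=X^{n-d}\bigl(\mathfrak C+O(P_0^{-\eta})\bigr).
\]
Any other $\alpha$ lies either outside $\MM(X^{1/2})$, or in $\MM(2P)\setminus\MM(P)$ for some $P=2^jP_0\le X^{1/2}$ with $j\ge0$. So Theorem \ref{weyl} and \eqref{measure} give
\[
\int_{\alpha\notin\MM(P_0)}|S(\alpha)|\,d\alpha\ll X^nL^{3n}\Bigl(X^{-\kappa/2}+X^{-d}\sum_{j\ge0}(2^jP_0)^{-2\eta}\Bigr)\ll X^{n-d}L^{-A},
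\]
because $\kappa/2>d$. Since $N(X)=\int_{\RR/\ZZ}S(\alpha)\,d\alpha$, part (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(b)}]
Here $I(0)>0$ and $G(1)=1$. Lemma \ref{major}(ii), first with $\gamma=0$ and then with $q=1$, shows that $\mathfrak S=\sum_q\sum_rG(r/q)$ and $\mathfrak I=\int I(\gamma)\,d\gamma$ converge absolutely. We have $\mathfrak C=\mathfrak S\mathfrak I$.

By the Chinese remainder theorem, $\sum_rG(r/q)$ is multiplicative in $q$. So $\mathfrak S$ is an absolutely convergent product $\prod_p\sigma_p$, where by orthogonality
\[
\sigma_p=\lim_{k\to\infty}\frac{p^k}{\phi(p^k)^n}\,\#\bigl\{\bh\in((\ZZ/p^k\ZZ)^\times)^n:F(\bh)\equiv0\ (\mathrm{mod}\ p^k)\bigr\}.
\]
By Hensel's lemma, a non-singular zero in $(\ZZ_p^\times)^n$ yields $\gg_p p^{k(n-1)}$ such $\bh$. Hence every $\sigma_p$ is positive, and $\mathfrak S>0$.

For $\mathfrak I$, suppose without loss of generality that $\partial_1F(\bx_0)\ne0$. If $\delta$ is small, the cube $\bx_0+[-\delta,\delta]^n$ lies in an open subset of $(0,1)^n$ on which $(F(\by),y_2,\dots,y_n)$ is a smooth coordinate system. Changing to these coordinates gives
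\[
I(\gamma)=\int_\RR\rho(v)e(\gamma v)\,dv,\qquad\rho(v)=\int_{F(\by)=v}\frac{W(\by)}{|\partial_1F(\by)|}\,dy_2\cdots dy_n,
\]
with $\rho$ smooth and compactly supported. By Fourier inversion $\mathfrak I=\rho(0)$, which is positive provided that $W$ is positive at some zero of $F$. Since $\omega$ has support $[-\delta,\delta]$, the set of $\tau\in(-\delta,\delta)$ with $\omega(\tau x_{0,i})>0$ is open and dense for each $i$. Some $\tau$ therefore lies in all $n$ of these sets, and $(1+\tau)\bx_0$ is the required zero.
\end{proof}

\end{document}
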